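\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}

\title{When Black Hole Entropy Depends on the Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semi-classical entropy of a black hole (BH) is commonly expected to equal its Wald entropy under every boundary condition (BC) that has a suitable Gibbons-Hawking-York (GHY) term. We investigate when this is true. For any covariant Lagrangian and any local BC on a finite wall, the two entropies differ by a wall integral, which vanishes if the wall follows the horizon Killing flow. For spherical saddles of Einstein-Maxwell theory in $D\ge4$ we decide which BCs force it to vanish. Dirichlet and Neumann BCs do. If the conformal class is fixed and the mean curvature is $K_0W(\Omega)$, with $\Omega$ the Weyl factor, the entropy is always $A/4G$ if and only if $\Omega W(\Omega)$ is non-increasing. For the Liu-Santos-Wiseman family this gives the sharp threshold $p=1/[2(D-1)]$. The usual conformal BC is on the wrong side of it: there are smooth Reissner-Nordstr\"om saddles whose entropy exceeds $A/4G$ by an arbitrarily large amount. We also treat the Schwarzschild BH and $f(R)$-gravity, and give a BC for which the saddles of lowest action violate the area law.
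\end{abstract}

\section{Introduction}

The entropy of a stationary BH can be computed as a Noether charge on the horizon \cite{Wald,IW1}, or from the Euclidean action $I$ as $S=\beta\partial_\beta I-I$ \cite{GH,York}. The second method needs a BC and a matching GHY term. Under Dirichlet BC the two methods agree \cite{IW2}. Khodabakhshi, Shirzad, Shojai and Mann \cite{KSSM} argued that the entropy is the same under other BCs. Their Euclidean calculation concerns the Schwarzschild solution of general relativity (GR) and $f(R)$-gravity. It changes the BC on the initial and final slices and keeps Dirichlet data on the lateral wall.

The BC on the wall itself has also been varied. The area law was found for Neumann BC \cite{KKR}, and a first law is known for the elliptic conformal BC of Anderson \cite{Anderson,AGM} and for its one-parameter extension by Liu, Santos and Wiseman (LSW) \cite{LSW}. The quasi-local energy changes with the BC \cite{OS}, but the entropy in these works does not. Galante, Myers and Zikopoulos \cite{GMZ} review the general argument for this and extend it to Lovelock gravity. These entropy calculations all assume a static wall. A different effect occurs at AdS infinity, where certain BCs modify the Noether charge itself \cite{WW}.

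A BC that leaves the Weyl factor free does not obviously force the wall to be static, even when the boundary data are. The equation of a moving spherical wall is given in \cite{LSW,GMS}. Galante, Maneerat and Svesko \cite{GMS} found its linearized periodic solutions and left their role in the thermodynamics open. The work closest to ours is that of Abou Hamdan and Maneerat \cite{AM}, who construct non-static saddles in three dimensions and compute their thermodynamics. Thus the idea of such saddles is not new. Our aim is to decide, in $D\geq4$ and at arbitrary amplitude, for which BCs they occur and what they do to the entropy.

In section 2 we derive the exact difference between the semi-classical and Wald entropies for an arbitrary theory and BC. The result of \cite{KSSM} is a case in which this difference vanishes. In section 3 we evaluate it for spherical BHs and prove the classification stated in the abstract. We then show that the excess entropy is unbounded for the conformal BC, and that it cannot in general be removed by keeping only the saddles of lowest action. Appendix A treats the four-dimensional Schwarzschild BH. There the area law holds for all LSW parameters $p\ge0$, and fails on some saddles for every $p\le-1/9$.

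We work in Euclidean signature and at leading semi-classical order. The wall is denoted by $\Gamma$, its induced metric by $\gamma_{ij}$, and its extrinsic curvature with respect to the outward normal by $K_{ij}$. The boundary time $t$ has period $\beta$.

\section{Wald Entropy Under a General BC}

Let $M$ be a compact oriented $D$-manifold with boundary $\Gamma=S^1\times\Sigma$. Near $\Gamma$ we use coordinates $(t,x)$ and put $\xi=\partial_t$. The fields $\Phi$ are the metric and any tensor matter fields, and the action is
\begin{equation}
I=\int_M L+\int_\Gamma \ell ,
\end{equation}
where $L$ is a local covariant $D$-form with any finite number of derivatives. On shell we have \cite{IW1}
\begin{equation}
\delta L=d\theta(\delta\Phi),\qquad \theta(\Lie_\zeta\Phi)-\zeta\cdot L=dQ[\zeta]
\label{noether}
\end{equation}
for every vector field $\zeta$. The Noether charge $Q[\zeta]$ is local and linear in $\zeta$.

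By a BC we mean a set of local equations for $\Phi$ and its derivatives on $\Gamma$. Following Harlow and Wu \cite{HW}, we call the variational principle well defined if there is a local form $C$, linear in $\delta\Phi$, such that on $\Gamma$
\begin{equation}
\theta(\delta\Phi)+\delta\ell=dC(\delta\Phi)
\label{HWcond}
\end{equation}
whenever $\Phi$ and $\delta\Phi$ satisfy the field equations, the BC and their linearizations. This is required locally in $t$. We assume that the BC, $\ell$ and $C$ contain no explicit $t$ or $\beta$. They need not be covariant, so coordinate-dependent GHY terms like those of \cite{KSSM} are allowed. We do \emph{not} assume $\Lie_\xi\Phi=0$.

Let $\Sigma_t$ be a cut of $\Gamma$ at fixed $t$, and define
\begin{equation}
E=\int_{\Sigma_t}\big(Q[\xi]+\xi\cdot\ell-C(\Lie_\xi\Phi)\big).
\label{energy}
\end{equation}
The variation $\Lie_\xi\Phi$ preserves the BC. By (\ref{noether}) and (\ref{HWcond}) the integrand is therefore closed on $\Gamma$, and $E$ does not depend on $t$.

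We next show that $dI/d\beta=E$ along any smooth family of saddles $\Phi_\beta$ obeying the same BC. Identify the manifolds by diffeomorphisms that rescale $t$ near $\Gamma$. The variation there is $\delta_0\Phi+\Lie_\zeta\Phi$, where $\delta_0\Phi=\partial_\beta\Phi_\beta$ at fixed $t$ and $\zeta=(t/\beta)\xi$. Since $\zeta$ is tangent to $\Gamma$ and increases by $\xi$ over one period, (\ref{noether}) gives
\begin{align}
\frac{d}{d\beta}\int_ML&=\int_{[0,\beta]\times\Sigma}\theta(\delta_0\Phi)+\int_{\Sigma_0}Q[\xi],\nonumber\\
\frac{d}{d\beta}\int_\Gamma \ell&=\int_{[0,\beta]\times\Sigma}\delta_0\ell+\int_{\Sigma_0}\xi\cdot\ell .
\end{align}
By (\ref{HWcond}) the two integrals over $[0,\beta]\times\Sigma$ add up to $\int dC(\delta_0\Phi)$. Differentiating $\Phi_\beta(t+\beta)=\Phi_\beta(t)$ shows that $\delta_0\Phi$ changes by $-\Lie_\xi\Phi$ over one period. Hence $\int dC(\delta_0\Phi)=-\int_{\Sigma_0}C(\Lie_\xi\Phi)$, and $dI/d\beta=E$.

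We therefore define the entropy of a saddle as $S=\beta E-I$. It equals $\beta\partial_\beta I-I$ on any family parametrized by $\beta$, and subtracting a background action linear in $\beta$ does not change it. Averaging (\ref{energy}) over $t$ and using $\ell=dt\wedge\xi\cdot\ell$, we find that the GHY term cancels:
\begin{equation}
S=\int_\Gamma dt\wedge\big(Q[\xi]-C(\Lie_\xi\Phi)\big)-\int_ML .
\label{Sany}
\end{equation}

Now suppose the saddle is a stationary BH in the following sense. There is a vector field $\chi$ with $\Lie_\chi\Phi=0$. It vanishes only on a closed codimension-two surface $\mathcal O$ in the interior, about which it generates rotations at unit rate. There is also an angle $\varphi$ on $M\setminus\mathcal O$ with $\chi(\varphi)=1$. Up to smooth single-valued functions, $\varphi$ equals the polar angle near $\mathcal O$ and equals $2\pi t/\beta$ on $\Gamma$. We do not require $\chi$ to be tangent to $\Gamma$. Away from $\mathcal O$,
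\begin{equation}
L=d\varphi\wedge\chi\cdot L=-d\varphi\wedge dQ[\chi]=d\big(d\varphi\wedge Q[\chi]\big).
\end{equation}
We remove a thin tube around $\mathcal O$, apply Stokes' theorem and shrink the tube. This gives
\begin{equation}
\int_ML=\int_\Gamma d\varphi\wedge Q[\chi]-S_W,\qquad S_W=2\pi\int_{\mathcal O}Q[\chi],
\end{equation}
where $S_W$ is the Wald entropy. Substituting into (\ref{Sany}) we obtain
\begin{equation}
\boxed{\;S=S_W+\J,\qquad
\J=\int_\Gamma\Big[dt\wedge\big(Q[\xi]-C(\Lie_\xi\Phi)\big)-d\varphi\wedge Q[\chi]\Big].\;}
\label{master}
\end{equation}

Call the wall \emph{static} if $\chi=(\beta/2\pi)\xi$ near $\Gamma$. Then $\Lie_\xi\Phi=0$ and $\J=\int_\Gamma d(2\pi t/\beta-\varphi)\wedge Q[\chi]$. This vanishes after integration by parts, because $dQ[\chi]=-\chi\cdot L$ pulls back to zero on $\Gamma$. Hence \emph{a static wall gives $S=S_W$ in every covariant theory and under every local BC.} The GHY term never enters $\J$. A BC can change the entropy only by admitting saddles with a non-static wall.

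\subsection{BH Entropy in $f(R)$-gravity}

For $f(R)$-gravity, $S_W=\frac1{4G}\int_{\mathcal O}f'(R)$. If $f(0)=0$, a Schwarzschild BH inside a static wall therefore has $S=f'(0)A/4G$. This is the result of \cite{KSSM}, now at any finite radius and for any BC on the wall.

The four-dimensional saddles constructed below also belong to this theory. Assume $f(0)=0$, $\phi_0=f'(0)>0$ and $f''(0)\ne0$. Write the Lagrangian as $\phi R-V(\phi)$, so that $V(\phi_0)=V'(\phi_0)=0$. In terms of $\tilde g=(\phi/\phi_0)g$, the action with its Dirichlet GHY term is that of GR with Newton constant $G/\phi_0$ and a minimally coupled scalar. A Maxwell term is unchanged by this rescaling. Fix $\phi=\phi_0$ on $\Gamma$ and impose any BC of section 3 on $\tilde g$. Then each saddle of section 3 with $D=4$ and $\Lambda=0$ is a saddle of $f(R)$-gravity with $\phi\equiv\phi_0$, after rescaling the flux by $\sqrt{\phi_0}$. Its entropy is $f'(0)$ times the GR value.

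\section{Spherical BHs in the Semi-Classical Approximation}

Put $q=D-2\geq2$ and consider Einstein-Maxwell theory with $\Lambda=-q(q+1)/2b^2\le0$, where $b=\infty$ is allowed. We fix the charge by describing the Maxwell field as a $q$-form $F$ with prescribed flux. Its potential is not globally defined, so we will compute $\J$ directly, without using (\ref{master}). The Dirichlet action is
\begin{equation}
I_D=-\frac1{16\pi G}\int_M\sqrt g\,\big(R-2\Lambda-|F|^2\big)-\frac1{8\pi G}\int_\Gamma\sqrt\gamma\,K ,
\end{equation}
with $|F|^2=F_{a\dots}F^{a\dots}/q!$. Its on-shell variation is
\begin{equation}
\delta I_D=\int_\Gamma\pi^{ij}\delta\gamma_{ij},\qquad \pi^{ij}=\frac{\sqrt\gamma}{16\pi G}\big(K^{ij}-K\gamma^{ij}\big).
\label{dID}
\end{equation}

We take $\Sigma=S^q$, with unit round metric $\hat g$ and volume $\omega$. All boundary data are spherically symmetric and independent of $t$. We consider $I=I_D+I_1$ for three kinds of BCs.
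\begin{itemize}
\item Dirichlet: $\gamma_{ij}$ is fixed and $I_1=0$.
\item Neumann: $\pi^{ij}$ is fixed and $I_1=-\int_\Gamma\pi^{ij}\gamma_{ij}$.
\item Mixed: $\gamma=\Omega^2\bar\gamma$ with $\bar\gamma=dt^2+\hat g$ fixed and $\Omega$ free, and
\begin{equation}
K=\K(\Omega),\qquad I_1=\frac q{8\pi G}\int_\Gamma\sqrt{\bar\gamma}\;Y(\Omega),\qquad Y'(\Omega)=\Omega^q\K(\Omega).
\label{mixed}
\end{equation}
Here $\K$ is a given smooth function, positive in the range considered.
\end{itemize}
In the mixed case (\ref{dID}) shows that the coefficient of $\delta\Omega$ in $\delta I$ is proportional to $Y'-\Omega^qK$, so the variational principle is well defined. Constant $\K$ is the conformal BC. The LSW condition, that $(\det\gamma)^pK$ be fixed, is
\begin{equation}
\K=K_0\,\Omega^{-2p(q+1)},\qquad Y'=K_0\,\Omega^{\lambda-1},\qquad \lambda=(q+1)(1-2p).
\label{LSW}
\end{equation}
For every $\K$ the linearized condition differs from Anderson's only by a term without derivatives. The gravitational BC is therefore elliptic, by the argument of \cite{LSW}.

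To find $E$, rescale $t$ to a fixed period. A change of $\beta$ then acts as $\delta\gamma_{tt}=2\gamma_{tt}\,\delta\beta/\beta$ in the Dirichlet case, and in the same way on $\bar\gamma_{tt}$ in the mixed case. In the Neumann case it acts as $\delta\pi^{tt}=-\pi^{tt}\delta\beta/\beta$ and $\delta\pi^{ab}=\pi^{ab}\delta\beta/\beta$, where $a,b$ label the sphere. All three cases give
\begin{equation}
\beta E=2\int_\Gamma\pi^t{}_t+I_1,\qquad\text{so that}\qquad S=2\int_\Gamma\pi^t{}_t-I_D .
\label{SBY}
\end{equation}

The bulk solution is the Reissner-Nordstr\"om metric
\begin{equation}
h\,d\tau^2+\frac{dr^2}h+r^2\hat g,\qquad
h=\frac{2\,[\mathcal M(r)-m]}{r^{q-1}},\qquad
2\mathcal M(r)=r^{q-1}+\frac{P^2}{r^{q-1}}+\frac{r^{q+1}}{b^2},
\label{RN}
\end{equation}
with $F=\sqrt{q(q-1)}\,P\,\mathrm{vol}(S^q)$. The function $\mathcal M$ is strictly convex. The outer horizon has $\mathcal M(r_+)=m>0$ and surface gravity $\kappa=\mathcal M'(r_+)/r_+^{q-1}>0$. The period of $\tau$ is $2\pi/\kappa$. By a \emph{spherical BH saddle} we mean a region $\mathcal D\times S^q$ obeying the BC, where $\mathcal D$ is a smooth closed disc in the $(\tau,r)$ plane containing the tip $r=r_+$ in its interior.

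Parametrize $\partial\mathcal D$ by arclength $s$. Let $\nu=h\dot\tau$ be the outward normal derivative of $r$, and define the tilt angle $\psi$ by
\begin{equation}
\nu=\sqrt h\cos\psi,\qquad \dot r=\sqrt h\sin\psi .
\end{equation}
The tangent and the polar angle each turn once along a simple curve around the tip, so $\psi$ is single valued. The geodesic curvature $k=K^t{}_t$ satisfies
\begin{equation}
k=\tfrac12h'\dot\tau-\dot\psi,\qquad \dot\nu=k\dot r,\qquad K=k+\frac{q\nu}r .
\label{curve}
\end{equation}
Let $r_1$ and $r_2$ be the smallest and largest values of $r$ on the wall. The set $r<r_1$ lies inside $\mathcal D$ and the set $r>r_2$ lies outside. Hence $\nu=+\sqrt h$ wherever $r_1$ or $r_2$ is attained.

The metric (\ref{RN}) satisfies $r^q(R-2\Lambda-|F|^2)=-(r^qh')'$. With $A(r)=\omega r^q$ and $A_+=A(r_+)$ this gives
\begin{align}
I_D&=-\frac{A_+}{4G}+\frac1{8\pi G}\oint A\,\big(\tfrac12h'\dot\tau-K\big)\,ds,\nonumber\\
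2\int_\Gamma\pi^t{}_t&=\frac1{8\pi G}\oint A\,(k-K)\,ds .
\end{align}
Inserting these into (\ref{SBY}), using (\ref{curve}) and integrating by parts, we find
\begin{equation}
\boxed{\;S=\frac{A_+}{4G}+\J,\qquad
\J=\frac1{8\pi G}\oint\psi\,dA=\frac1{8\pi G}\oint A'(r)\sqrt h\;\psi\sin\psi\;ds.\;}
\label{Jsph}
\end{equation}
Thus $\J$ is the action variable of the wall, with $A/8\pi G$ and $\psi$ as conjugate variables. It is the $\oint p\,dq$ term of the Hamiltonian action \cite{BTZ}, which also appears for oscillating thin shells \cite{GMW}. \emph{If $|\psi|<\pi$, then $S\ge A_+/4G$, with equality only when $r$ is constant on the wall.}

\subsection{BCs That Force a Static Wall}

\subsubsection{Dirichlet BC}

The data fix $r$ to a constant. Hence $\psi=0$ and $S=A_+/4G$.

\subsubsection{Neumann BC}

Write $ds=N\,dt$. Fixing $\pi^{tt}$ and $\pi^{ab}$ fixes the two constants
\begin{equation}
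\alpha_1=\frac{r^{q-1}\nu}N,\qquad \alpha_2=Nr^{q-2}\Big(k+\frac{(q-1)\nu}r\Big).
\end{equation}
By (\ref{curve}), the $s$-derivative of $(r^{q-1}\nu)^2$ is $2\alpha_1\alpha_2\,r\dot r$. Since $\dot r^2=h-\nu^2$, there is a constant $\alpha_3$ with
\begin{equation}
r^{2q-2}\dot r^2=r^{2q-2}h-\alpha_1\alpha_2r^2-\alpha_3 .
\label{neu}
\end{equation}
The second derivative of the right side with respect to $r^2$ is
\begin{equation}
(q-1)\,r^{q-5}\Big[(q-2)r^{q-1}+\frac{q\,r^{q+1}}{b^2}-\frac{q-3}2\,m\Big].
\end{equation}
For $q=2$ and $q=3$ this is clearly positive. For $r\geq r_+$ the inequalities $m\le\mathcal M(r)$ and $\mathcal M'(r)>0$ imply $m<r^{q-1}+qr^{q+1}/[(q-1)b^2]$, so it is also positive for $q>3$.

If $r_1<r_2$, the right side of (\ref{neu}) is a strictly convex function of $r^2$ that vanishes at both ends. It is then negative in between, which is impossible. \emph{Under Neumann BC every spherical BH saddle has $S=A_+/4G$.}

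\subsubsection{Mixed BC}

Here $\Omega=r$ and $ds=r\,dt$. Define
\begin{equation}
y=r^q\nu,\qquad u(r)=r^q\sqrt h,\qquad c=\frac yu=\cos\psi .
\end{equation}
By (\ref{curve}), $\dot y=r^qK\dot r$. The BC therefore has a first integral $e$:
\begin{equation}
y=Y(r)-e,\qquad r^{2q}\dot r^2=u^2-y^2,\qquad E=\frac{q\,\omega}{8\pi G}\,e .
\label{first}
\end{equation}
The expression for $E$ follows from (\ref{SBY}). We have $y=u$ at $r_1$ and $r_2$, and $Y$ is increasing, so $y>0$ on the whole wall. Thus $\dot\tau>0$ and $|\psi|<\pi/2$. By (\ref{Jsph}), \emph{every saddle with $r_1<r_2$ has $S>A_+/4G$.}

Such a wall passes each radius in $(r_1,r_2)$ at least twice while $\kappa\tau$ increases by $2\pi$. It must therefore satisfy
\begin{equation}
\Theta\equiv2\int_{r_1}^{r_2}\frac{c}{\sqrt{1-c^2}}\,\frac{\kappa\,dr}h\;\le\;2\pi .
\label{Theta}
\end{equation}

Suppose now that $\Omega\K(\Omega)$ is non-increasing. We show that (\ref{Theta}) cannot hold. Use the variable $v=r^q$. Since $dy/dv=r\K/q$, the function $y$ is concave in $v$. Put
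\begin{equation}
U=u^2=v^2-2m\,v^{1+1/q}+P^2v^{2/q}+b^{-2}v^{2+2/q}.
\end{equation}
Each term has a non-negative third derivative, and that of the mass term is positive. So $U_{vvv}>0$. Let $\eta=\kappa r_+^{q+1}/q$, which is the value of $U_v/2$ at the horizon. The quantity
\begin{equation}
u^3u_{vv}+\eta^2=\tfrac12UU_{vv}-\tfrac14U_v^2+\eta^2
\label{pos}
\end{equation}
vanishes at the horizon and has $v$-derivative $\frac12UU_{vvv}$. It is therefore positive for $r>r_+$.

Introduce a radial coordinate $\sigma$ by
\begin{equation}
d\sigma=\frac{\eta\,dv}U=\Big(\frac{r_+}r\Big)^{q+1}\frac{\kappa\,dr}h\;<\;\frac{\kappa\,dr}h ,
\end{equation}
with its origin chosen so that $r_1$ and $r_2$ lie at $\sigma=\mp\sigma_0$. Consider $\tilde c=\cosh\sigma/\cosh\sigma_0$. Since $\tilde c_{\sigma\sigma}=\tilde c$, we have
\begin{equation}
(u\tilde c)_{vv}=\frac{u^3u_{vv}+\eta^2}{u^3}\;\tilde c>0 .
\end{equation}
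So $u\tilde c$ is convex, $y$ is concave, and they agree at both ends. Hence $c\geq\tilde c$, and
\begin{equation}
\Theta>2\int_{-\sigma_0}^{\sigma_0}\frac{\tilde c\,d\sigma}{\sqrt{1-\tilde c^2}}
=2\int_{-\sigma_0}^{\sigma_0}\frac{\cosh\sigma\,d\sigma}{\sqrt{\sinh^2\sigma_0-\sinh^2\sigma}}=2\pi .
\end{equation}
This contradicts (\ref{Theta}). \emph{If $\Omega\K(\Omega)$ is non-increasing, every spherical BH saddle has $S=A_+/4G$, for all $D\ge4$, all charges and all $\Lambda\le0$.}

\subsection{BCs That Admit an Oscillating Wall}

\subsubsection{Construction of the saddles}

A periodic solution of (\ref{first}) is a saddle only if the wall closes up. Near extremality the period of $\tau$ is large, and this can be arranged by letting the wall oscillate many times.

Fix $P>0$. Let $r_e$ be the minimum point of $\mathcal M$, which is the extremal radius. Put $r_+=r_e+\epsilon$. Then $m$ and $\kappa$ are smooth in $\epsilon$, and $\kappa$ has a simple zero at $\epsilon=0$. Let $u_0$ denote $u$ at $\epsilon=0$. Assume that for $e$ in an interval $[e_1,e_2]$:
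\begin{quote}
$(*)$ the function $u_0-y$ has simple zeros $r_1<r_2$, both larger than $r_e$ and depending continuously on $e$, and is positive between them.
\end{quote}
This property persists for small $\epsilon$, and (\ref{first}) then describes a smooth periodic motion with $y>0$. Over one period, $t$, $\tau$ and the integral (\ref{Jsph}) increase by
\begin{equation}
T=2\int_{r_1}^{r_2}\!\frac{r^{q-1}dr}{\sqrt{u^2-y^2}},\quad
\Delta\tau=2\int_{r_1}^{r_2}\!\frac{y\,dr}{h\sqrt{u^2-y^2}},\quad
j=\frac1{4\pi G}\int_{r_1}^{r_2}\!A'\arccos\frac yu\;dr .
\label{periods}
\end{equation}
The turning points are simple and stay away from the horizon. All three quantities are therefore positive smooth functions of $(e,\epsilon)$, including at $\epsilon=0$.

The wall closes after $n$ periods if $\kappa\Delta\tau=2\pi/n$. The left side has a simple zero at $\epsilon=0$. By the implicit function theorem, for all large $n$ there is a solution $\epsilon(e,1/n)>0$, smooth in both arguments and of order $1/n$. The wall is then a smooth periodic graph $r(\tau)$ around the tip of a smooth non-extremal geometry. It obeys $K=\K(r)$ where $\dot r\neq0$, and at the turning points by continuity. We thus have a family of spherical BH saddles with
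\begin{equation}
\beta=nT(e)+O(1),\qquad S-\frac{A_+}{4G}=nj(e)+O(1),\qquad r_+=r_e+O(1/n).
\label{family}
\end{equation}
Here $T$ and $j$ are evaluated at $\epsilon=0$, and the estimates also hold after one derivative in $e$.

Suppose in addition that $T'\neq0$ on $[e_1,e_2]$. Then $\beta$ is a parameter on each family, so $S$ is literally $\beta\partial_\beta I-I$. The range of $\beta$ on the $n$th family is $n\,T([e_1,e_2])$, up to $O(1)$ at its ends. These ranges overlap for large $n$. Every sufficiently large $\beta$ is therefore attained, on a number of families that grows linearly with $\beta$.

\subsubsection{The criterion is sharp}

Let $\K=K_0W(\Omega)$ with $W>0$, and suppose that $(\Omega W)'>0$ at some point $r_*$. Choose $K_0=q/[r_*W(r_*)]$. The $v$-derivative of $r^q-Y$ is $1-K_0rW/q$, so this function has a non-degenerate maximum at $r_*$.

As $P\to0$ and $b\to\infty$ we have $r_e\to0$, and $u_0\to r^q$ smoothly near $r_*$. Hence $u_0-Y$ also has a non-degenerate maximum for small $P$ and large $b$. Condition $(*)$ then holds when $e$ is slightly larger than minus this maximum value. Together with section 3.1.3, this proves the following.

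\begin{quote}
\emph{Let $\Lambda=0$ and $K=K_0W(\Omega)$. All spherical BH saddles, for all $K_0>0$, $P$ and $\beta$, have $S=A_+/4G$ if and only if $\Omega W(\Omega)$ is non-increasing.}
\end{quote}

For the LSW family (\ref{LSW}), $\Omega W=\Omega^{\lambda-q}$. A pure power contains no length scale, so a finite $b$ can be made large by rescaling lengths and $K_0$. \emph{For every $\Lambda\le0$, the area law holds on all spherical BH saddles of the LSW family if and only if}
\begin{equation}
p\ \ge\ \frac1{2(D-1)} .
\label{threshold}
\end{equation}

\subsubsection{The conformal BC}

Below the threshold the violation is unbounded. Take $\Lambda=0$ and $\lambda>q$, which includes the conformal BC $\lambda=q+1$. Then $r_e^{q-1}=P$ and $u_0=r^q-Pr$. The function $H=u_0-Y$ satisfies
\begin{equation}
H'=r^{\lambda-1}(w-K_0),\qquad w=qr^{q-\lambda}-Pr^{1-\lambda},\qquad
w'=\frac{(\lambda-1)P-q(\lambda-q)r^{q-1}}{r^\lambda}.
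\end{equation}
So $w'$ changes sign at most once, from positive to negative, and $w\to0$ at infinity. Assume
\begin{equation}
0<K_0<w(r_e)=(q-1)\,r_e^{\,q-\lambda}.
\label{range}
\end{equation}
Then $H$ increases from $r_e$ to a single non-degenerate maximum $r_*$, and afterwards decreases to $-\infty$. Since $u_0-y=H+e$, condition $(*)$ holds for $-H(r_*)<e<-H(r_e)$.

At the upper end of this interval $r_1\to r_e$, where $u_0$ has a simple zero. Hence
\begin{equation}
T\ \ge\ 2\int_{r_1}^{r_*}\frac{r^{q-1}dr}{u_0}\ \longrightarrow\ \infty ,
\end{equation}
and there is an interval $[e_1,e_2]$ on which $T'>0$. From (\ref{family}) we conclude:

\begin{quote}
\emph{Let $\Lambda=0$ and $p<1/[2(D-1)]$, and let $K_0$ and $P$ satisfy (\ref{range}). There is a constant $a>0$ such that, for every sufficiently large $\beta$, there are smooth Reissner-Nordstr\"om saddles with}
\begin{equation}
\beta\partial_\beta I-I\ \ge\ \frac{A_+}{4G}+a\beta,\qquad A_+=\omega r_e^q+O(1/\beta).
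\label{unbounded}
\end{equation}
\end{quote}
For the four-dimensional conformal BC, condition (\ref{range}) is simply $0<KP<1$.

\subsubsection{Saddles of lowest action}

The families just constructed have negative specific heat, as does the asymptotically flat Schwarzschild BH. One might hope to restore the area law by discarding such saddles, or by keeping only those of lowest action. In general neither works. Take $D=4$, $\Lambda=0$, units with $P=1$, and the BC (\ref{mixed}) with
\begin{equation}
Y(\Omega)=\Omega^2-\Omega+\tfrac18(\Omega-2)^4 .
\label{quartic}
\end{equation}
Then $\K>0$ for $\Omega\geq1$, which covers all BH saddles. Also $E=e/G$ and $u_0-y=e-\frac18(r-2)^4$, so $(*)$ holds for $0<e<1/8$.

Rescaling $r-2$ by $e^{1/4}$ in (\ref{periods}) gives $T=e^{-1/4}\,\mathcal T(e^{1/4})$, where $\mathcal T$ is smooth and $\mathcal T(0)>0$. Thus $T'<0$ for small $e$. From (\ref{periods}) we also have $j'=T/G$ and $j\to0$ as $e\to0$, so
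\begin{equation}
Gj(e)=\int_0^eT(e')\,de'>e\,T(e)
\end{equation}
for small $e$. Choose $[e_1,e_2]$ in this range. By (\ref{family}), every large $\beta$ has a saddle with positive specific heat $-\beta^2dE/d\beta$ and with
\begin{equation}
I=\beta E-S=\frac nG\,(eT-Gj)+O(1)\ \le\ -a_1\beta
\label{low}
\end{equation}
for a constant $a_1>0$.

Now consider any spherical BH saddle with the same data. Since $m>1$, on its wall we have $y\le u\le u_0$. This means $e\ge\frac18(r-2)^4$, so $e\geq0$ and $r_+<2+(8e)^{1/4}$. For $\beta\ge1$ it follows that
\begin{equation}
I=\frac{\beta e-\pi r_+^2}G-\J\ \ge\ -a_2-\J
\end{equation}
with a constant $a_2$. In particular, all static saddles have $I\geq-a_2$. \emph{For the BC (\ref{quartic}) at low temperature, the saddles (\ref{low}) have lower action than every static BH saddle. Every spherical BH saddle whose action is at least as low has $S-A_+/4G\ge a_1\beta-a_2$.}

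\section{Conclusion}

We have compared the semi-classical and Wald entropies for general BCs on a finite wall. Their difference is given by (\ref{master}). It does not involve the GHY term and vanishes for a static wall, which accounts for the agreement found in \cite{KSSM,GMZ}.

That agreement is not a property of every BC. For spherical BHs it always holds under Dirichlet and Neumann BCs, and under mixed BCs for which $\Omega K$ is non-increasing in $\Omega$. This criterion is sharp in the sense of section 3.2.2. The conformal BC does not satisfy it, and has saddles with an unbounded excess entropy. In four dimensions the threshold (\ref{threshold}) is $p=1/6$, the same value at which LSW found the flat cavity to lose its Euclidean stability \cite{LSW}.

The classification is restricted to spherical saddles that contain the outer horizon. It concerns the entropy of saddles, and we have not determined which of them lie on the integration contour of the path integral. An entropy that grows as the temperature falls cannot come from an ordinary partition function. Our results can therefore be read as a constraint: a BC that violates the criterion must be accompanied by a contour that keeps these saddles from dominating. For BCs that satisfy it, no such assumption is needed in this sector.

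\appendix
\numberwithin{equation}{section}
\section{The Schwarzschild BH in Four Dimensions}

The construction of section 3.2 uses charge. Here we take $D=4$ and $P=\Lambda=0$, and show that the threshold is then lower. Set $r_+=1$, $x=1/r$ and $dz=\kappa\,dr/h$, so that $h=1-x$ and $dr/dz=2h$.

For $\lambda\ge3$ and any $1<r_1<r_2$, let $y=K_0r^\lambda/\lambda-e$ be the function that agrees with $u$ at $r_1$ and $r_2$. Then $K_0>0$ and $c=y/u>0$ on $[r_1,r_2]$. Differentiating $y=uc$ gives
\begin{equation}
c_z+(4x-3x^2)\,c=2K_0\,r^{\lambda-3}\sqrt h .
\end{equation}
Differentiating again and eliminating $K_0$, we obtain
\begin{gather}
c_{zz}=-\mu\,c_z+B\,c,\qquad \mu=2(5-\lambda)\,x(1-x),\label{ode}\\
B=x^4+8x^2(1-x)^2+2(\lambda-3)\,x^2(1-x)(4-3x).\nonumber
\end{gather}
Since $B>0$, every critical point of $c$ is a strict minimum. So $c$ falls from $1$ to a single minimum $c_0>0$ and returns to $1$, with $c_z\ne0$ at both ends. The angle (\ref{Theta}) is $\Theta=2\int c\,dz/\sqrt{1-c^2}$, and it is continuous in $(r_1,r_2)$.

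\subsection{Oscillating walls for $p\le-1/9$}

As $r_2\to r_1$, equation (\ref{ode}) gives $1-c^2\simeq B\,(z-z_1)(z_2-z)$, and hence $\Theta\to2\pi/\sqrt B$. For $p\le-1/9$ we have $\lambda\ge11/3$. Then $B\ge633/625>1$ at $x=3/5$, while $B\to0$ as $x\to0$.

So $\Theta$ takes values on both sides of $2\pi$ on the connected set $1<r_1<r_2$, and equals $2\pi$ somewhere. The corresponding wall closes after one oscillation. Rescaling $r_+$ gives any desired $K_0>0$. \emph{For every $p\le-1/9$ there is a smooth vacuum Schwarzschild saddle with $\beta E-I>A_+/4G$.} For these saddles we have not shown that $\beta$ varies along the family, so the entropy is understood as $\beta E-I$.

\subsection{Static walls for $p\ge0$}

Suppose that $\K$ is non-increasing, as it is for $p\geq0$. Then $y$ is concave in $r^3$ and lies above the $\lambda=3$ function with the same end points. By (\ref{Theta}) it is enough to prove $\Theta>2\pi$ for $\lambda=3$. In that case $\mu=4x(1-x)\le1$ and $B=x^4+\mu^2/2$.

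Let the minimum of $c$ be at $x_0$. We call $x>x_0$ the inner branch and $x<x_0$ the outer branch. Let $3\varepsilon$ be the maximum of $\mu$ on $[x_0,1]$, so that $0<\varepsilon\le1/3$ and $\mu\le3\varepsilon$ on the inner branch. We need two inequalities:
\begin{equation}
1-B>\frac\mu3\quad\text{for }0<x<1,\qquad\quad 1-B+\mu\ge3\varepsilon\quad\text{for }x\leq x_0.
\label{ineq}
\end{equation}
The first follows from
\[
3(1-B)-\mu=(1-x)(3-x-21x^2+27x^3),\qquad 21x^2-27x^3\le\tfrac{1372}{729}<2 .
\]
For the second, if $\frac12\le x\le x_0$ then $\mu\ge3\varepsilon$ and $B<1$. If $x<\frac12$ then $x^4\le\mu/2$ and $\mu^2/2\le\mu/2$, so $B\le\mu$ and the left side is at least $1$.

Let $X_+$ and $X_-$ denote $c/|c_z|$ on the outer and inner branches, regarded as functions of $\rho=\ln(c/c_0)$. Put $Z=c/\sqrt{c^2-c_0^2}>1$. Then
\begin{equation}
\frac{dX_\pm}{d\rho}=-BX_\pm^3\pm\mu X_\pm^2+X_\pm,\qquad \frac{dZ}{d\rho}=-Z^3+Z ,
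\end{equation}
where the first equation follows from (\ref{ode}). We claim that
\begin{equation}
X_\pm>Z\pm\varepsilon .
\label{barrier}
\end{equation}
As $\rho\to0$ we have $Z\to\infty$ and $X_\pm/Z\to B(x_0)^{-1/2}>1$, so the claim holds for small $\rho$. At a first point of equality the derivative of $X_\pm-Z$ would be non-positive. Writing $X=X_\pm=Z\pm\varepsilon$ there, this derivative is
\begin{equation}
(1-B)X^3\pm(\mu-3\varepsilon)X^2+3\varepsilon^2X\pm(\varepsilon-\varepsilon^3).
\label{der}
\end{equation}
On the outer branch $X>1$, so the first two terms add up to at least $(1-B+\mu-3\varepsilon)X^2\ge0$. Hence (\ref{der}) is positive. On the inner branch (\ref{der}) increases with $X$, and $X>1-\varepsilon$. Using $1-B>\mu/3$ and $\mu\le3\varepsilon$, its value at $X=1-\varepsilon$ is at least
\begin{equation}
\varepsilon(1-\varepsilon)^3+3\varepsilon^2(1-\varepsilon)-\varepsilon+\varepsilon^3=\varepsilon^3(1-\varepsilon)>0 .
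\end{equation}
Both cases are contradictions, which proves (\ref{barrier}).

The shifts $\pm\varepsilon$ cancel when the two branches are added, and so
\begin{equation}
\Theta=2\int_{c_0}^1\frac{(X_++X_-)\,dc}{\sqrt{1-c^2}}>4\int_{c_0}^1\frac{c\,dc}{\sqrt{(c^2-c_0^2)(1-c^2)}}=2\pi .
\end{equation}
\emph{For non-increasing $\K$, and in particular for the conformal BC, every spherical Schwarzschild saddle in four dimensions has a static wall and $S=A_+/4G$.} Charge is thus essential in (\ref{unbounded}) for this BC. We have not decided the range $-1/9<p<0$.

\end{document}
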